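\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nn{\nonumber\\}
\def\pa{\partial}
\def\la{\lambda}
\def\ep{\epsilon}
\def\Ocal{{\cal O}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Fixed-charge scaling dimensions at order $1/N^3$\\
for the quartic and cubic $O(N)$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical quartic and cubic $O(N)$ models are expected to be the same
conformal theory. The dimension of the operator of charge $Q$ is known to five
loops in the cubic model. In the quartic model it is known for general $d$ and
$Q$ through $\Ocal(1/N^2)$, and beyond that order only for the highest power of
$Q$. We compute the $Q^3/N^3$ term in the quartic model for general $d$, in terms
of polygamma functions, one hypergeometric series and one single integral. In
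$d=6-\ep$ it agrees with the three-loop cubic result, once one symmetry factor in
that result is corrected. It predicts this term at every higher loop order, and
we display it through six loops. In $d=3$ we obtain an exact value, which
contains Catalan's constant and $\beta(4)$.
\end{abstract}

\section{Introduction}
The $1/N$ expansion holds in any dimension, so each of its coefficients carries
information about every order of perturbation theory. This makes it a natural
test of the proposal \cite{fgk} that the ultraviolet fixed point of the quartic
$O(N)$ model coincides with the infra-red fixed point of a cubic model in
$d=6-\ep$. For the basic critical exponents the test has been passed at three
\cite{fgkt}, four \cite{gracey} and five \cite{five} loops.

The traceless symmetric operators $T_Q$ of charge $Q$ provide further tests.
Their dimensions $\Delta_Q$ were compared semiclassically in
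Refs.~\cite{arr,gh,abs}. Jack and Jones \cite{jj} then computed $\Delta_Q$ to
three loops in the cubic model for all $Q$, and matched it to the $1/N$ \cite{lr}
and $1/N^2$ \cite{dm} terms of the quartic model. They also recorded the $1/N^3$
terms, as a target for a future large-$N$ calculation. Huang, Jin and Li have
since reached four and five loops \cite{hjl4,hjl5}, and in $d=4-\ep$ seven loops
are available \cite{hjls}. The large-$N$ side has advanced less. At $\Ocal(1/N^3)$
the coefficient of $Q^4$ follows from the saddle point at fixed $Q/N$
\cite{aor,gh}, and the value at $Q=1$ from $\eta_3$ \cite{vph}. For the
coefficient of $Q^3$ we know only of a numerical estimate in $d=3$, which Dondi
and Sberveglieri \cite{ds} obtained from the determinant of fluctuations about
that saddle point.

Here we evaluate the cubic term of the same determinant analytically for general
$d$. This gives the $Q^3/N^3$ term to all orders in $\ep$. We use it to extend the
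comparison of Ref.~\cite{jj} and to predict a six-loop term in the cubic model.
We do not determine the $Q^2/N^3$ term.

In Sect.~2 we define the two models and collect the known results that we need.
In Sect.~3 we compute the new coefficient, Eq.~\eqref{main}, and compare it with
perturbation theory. The individual integrals are evaluated in the Appendix.

\section{The two $O(N)$ models}
At its critical point the quartic model is described by
\be
S=\int d^dx\left(\tfrac12(\pa\phi^i)^2+\tfrac12\sigma\phi^i\phi^i\right),
\qquad i=1,\ldots,N,
\ee
where $\sigma$ is an auxiliary field. The cubic model has the action
\be
S=\int d^dx\left(\tfrac12(\pa\phi^i)^2+\tfrac12(\pa\sigma)^2
+\tfrac12g\sigma\phi^i\phi^i+\tfrac16h\sigma^3\right).
\ee
With factors of $(4\pi)^3$ absorbed, its fixed point has $g_*^2=6\ep/N$ and
$h_*=6g_*$ at leading order. In both models $T_Q=(\phi^1+i\phi^2)^Q$.

The $1/N^k$ term of $\Delta_Q$ is a polynomial of degree $k+1$ in $Q$. We write
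\be
\Delta_Q\big|_{1/N^3}=C_4Q^4+C_3Q^3+C_2Q^2+C_1Q .
\ee
At fixed $q=Q/N$ we have $\Delta_Q=N\Delta_{-1}(q)+\Delta_0(q)+\Ocal(1/N)$, so
$C_3$ is the coefficient of $q^3$ in $\Delta_0$. We use the notation
\be
\la=\frac d2-1,\qquad
\kappa=\frac{8\Gamma(2\la)}{\Gamma(\la)^3\Gamma(1-\la)}
=\frac{2\la(\la+1)}{1-\la}\eta_1,
\ee
where $\eta=\eta_1/N+\ldots$ is the usual critical index. All the polygamma
functions we need are generated by
\be
\Omega(u)=\frac{\Gamma(\la+u)\Gamma(\la-u)}{\Gamma(\la)^2}\frac{\sin\pi u}{\pi}
=u\left(1+\Theta u^2+ru^4+\ldots\right).
\ee
Explicitly,
\begin{align}
\Theta&=\psi'(\la)-\psi'(1),\qquad
r=\tfrac12\Theta^2+\tfrac1{12}\left[\psi'''(\la)-\psi'''(1)\right],\nn
B&=\frac{\Omega'(\la-1)}{\Omega(\la-1)}=\psi(2\la-1)-\psi(1)+\pi\cot\pi\la,
\qquad R=B+\frac1{2\la-1},\nn
\Psi&=\frac{\Omega''(\la-1)}{\Omega(\la-1)}
=B^2+\psi'(2\la-1)+\psi'(1)-\frac{\pi^2}{\sin^2\pi\la}.
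\end{align}
Our $R$ is the $R_2$ of Ref.~\cite{jj}. If $\Delta_0=\sum_kd_k(\kappa q)^k$, the
results of Refs.~\cite{lr,dm}, in the form quoted in Ref.~\cite{jj}, give
\be
d_1=-\frac1{2(\la+1)},\qquad
d_2=\frac{7-2\la}{16\la^3}-\frac{3\Theta}{8\la}
+\frac{2\la^2+\la+1}{8\la^2(\la+1)}R .
\label{d12}
\ee

At the next order we shall meet three further functions of $\la$. The functions
$S_1$ and $S_2$ are Taylor coefficients of a series due to Kotikov \cite{kot},
\begin{align}
{\cal S}_\la(y)&=\sum_{n=1}^\infty\frac{(2\la-1)_n}{(\la+y)_n\,(n+y)}
+\pi\cot\pi(\la-y)\,
\frac{\Gamma(2\la-1-y)\Gamma(\la+y)}{\Gamma(2\la-1)\Gamma(\la)}\nn
&=\tfrac32y\left(\Theta+S_1y+S_2y^2+\ldots\right).
\label{Sdef}
\end{align}
The sum converges for $\la-y<1$ and is continued by Eq.~\eqref{rec}. We
abbreviate $L=S_1+B\Theta$. In terms of the integral $I(\mu)$ which occurs in
$\eta_3$ \cite{vph,bgk}, $L=-\Theta I(\mu)$. The third function is
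\be
\Upsilon=\frac1{16\Gamma(\la)^2}\int\frac{dx}{2\pi i}\,
\Gamma(x)^2\Gamma(\la-x)^2\left[\psi'(\la-x)-\psi'(x)\right]\pi\cot\pi x ,
\label{Udef}
\ee
along a vertical line with $0<{\rm Re}\,x<\min(1,\la)$.

\section{Large-$N$ calculations}
We work on ${\mathbb R}\times S^{d-1}$, with the measure on the sphere normalised
to one. For two points separated by a time $\tau$ and an angle $\theta$ we put
$s=2\cosh\tau-2\cos\theta$. The conformal Laplacian $K=-\nabla^2+\la^2$ has the
Green function $G=s^{-\la}/2\la$. In a constant background $\sigma=c$ the
propagator is
\be
G_c=G-cF+c^2F_2-c^3F_3+\ldots,
\ee
and the lowest mode has energy $m=\sqrt{\la^2+c}$. In dimensional regularisation
\be
w\equiv-G_c(0)=f_1c-f_2c^2+f_3c^3+\ldots,\qquad
f_1=\frac1{\la\kappa},\quad f_2=\frac34\Theta f_1,\quad f_3=\frac58rf_1 .
\label{fs}
\ee

Integrating out $\phi$ in the two-point function of $T_Q$ gives the action
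$\frac N2\Tr\ln(K+\sigma)-Q\ln G(x_1,x_2;\sigma)$ \cite{gh}. With $x_{1,2}$ at
$\tau=\pm\infty$, its saddle point is $\sigma=c$ with $q=mw$. Hence
\be
\kappa q=c+p_2c^2+p_3c^3+\ldots,\qquad
p_2=\frac1{2\la^2}-\frac{3\Theta}4,\quad
p_3=\frac{5r}8-\frac{3\Theta}{8\la^2}-\frac1{8\la^4}.
\ee
The term quadratic in the fluctuation is
$-\frac N4\int\!\!\int\delta\sigma\,\Pi\,\delta\sigma$, where
\be
\Pi=G_c^2+2w\left(G_c\cosh m\tau-\frac1{4m}\right)=\sum_kc^k\Pi_k .
\label{Pi}
\ee
The constant comes from the square of the first variation of $G(x_1,x_2;\sigma)$,
and it makes $\Pi$ decay at large $|\tau|$. In terms of the commuting operators
$X_k=\Pi_0^{-1}\Pi_k$ we have $\Delta_0=\frac12\Tr\ln(1+cX_1+c^2X_2+\ldots)$.
Comparing the coefficients of $c^3$ gives
\be
d_3=\tfrac12\Tr X_3-\tfrac12\Tr X_1X_2+\tfrac16\Tr X_1^3-d_1p_3-2d_2p_2 .
\label{d3}
\ee

The regular part of $H=G_c+w\cosh m\tau$ vanishes at $s=0$, and so does its
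Laplacian. For $4<d<6$ the traces in Eq.~\eqref{d3} therefore converge at short
distances, apart from a traceless spin-two term in $\Tr X_3$. That term has zero
angular average, and the usual analytic regulator discards it. We may thus work in
$4<d<6$ without subtractions, and continue in $d$ at the end.

Let $X_1=2(A-M)$, where $M=\Pi_0^{-1}(GF)$ contains a closed $\phi$ loop and $A$
comes from the second term of Eq.~\eqref{Pi}. In the Appendix we show that
\begin{align}
\Tr A^3&=\frac{3\Theta}{128\la^3(1-\la)(2\la-1)},\label{AAA}\\
\Tr A^2M&=\frac{(2\la-1)\Upsilon}{4\la(\la-1)}
+\frac{3(\Theta-\la S_1)}{64\la^3(\la-1)},\label{AAM}\\
\Tr AM^2&=\frac{3(2\la-1)(S_2+\Theta^2-5r)}{32\la(1-\la)}
-\frac{9\Theta^2}{64\la},\label{AMM}\\
\Tr M^3&=\frac{3(2\la-1)\Theta(\Psi-6\Theta)}{64\la(1-\la)},\label{MMM}\\
\Tr X_1X_2&=\frac{3(2\la-1)L}{8\la^2}+\frac{5(7-4\la)r}{16\la}
+\frac{3(\la-5)\Theta^2}{8\la}\nn
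&\quad+\frac{(1-\la)\Theta}{16\la^3}+\frac{\la+1}{8\la^5}
+\frac{(\la-2)\Upsilon}{\la},\label{X12}\\
\Tr X_3&=\frac1{8(\la+1)}\left[-\frac{3L}{\la^2}-5r
+\frac{(\la-3)\Theta}{2\la^3}-\frac{\la+2}{\la^5}\right]
+\frac\Upsilon\la .\label{X3}
\end{align}
Inserting these and Eq.~\eqref{d12} into Eq.~\eqref{d3}, we obtain our main
result, $C_3=\kappa^3{\cal D}/16\la$, with
\begin{align}
{\cal D}={}&\frac{\la-10}{\la^4}
+\frac{\Theta}{2\la^2}\left[\la+27+\frac4{\la+1}+\frac4{2\la-1}-\frac7{\la-1}\right]
-3(\la+1)\Theta^2+\frac52(4\la-7)r\nn
&+\frac{R}{\la(\la+1)}\left[3\Theta-\frac{2(2\la^2+\la+1)}{\la^2}\right]
+3\left[\frac1{\la(\la-1)}-\frac{2\la+1}{\la+1}\right]S_1\nn
&+\frac{2\la-1}{\la-1}\left[\Theta\Psi-12\Theta^2+30r-6S_2\right]
-\frac{8(\la^2+1)}{\la-1}\Upsilon .
\label{main}
\end{align}

In $d=6-\ep$ this has the expansion
\begin{align}
C_3={}&-9000\ep^2+\left(20538+4536\zeta_3\right)\ep^3
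+\left(\frac{2101}2-18558\zeta_3+3402\zeta_4-1080\zeta_5\right)\ep^4\nn
&+\left(-\frac{190189}{24}+\frac{549}2\zeta_3-\frac{27837}2\zeta_4
+3663\zeta_5-1350\zeta_6+11124\zeta_3^2\right)\ep^5\nn
&+\Bigl(-\frac{572297}{72}+\frac{155083}8\zeta_3+\frac{1647}8\zeta_4
-\frac{43401}4\zeta_5+\frac{12645}4\zeta_6\nn
&\qquad-\frac{33597}2\zeta_3^2+16686\zeta_3\zeta_4
+\frac{33021}2\zeta_7\Bigr)\ep^6+\Ocal(\ep^7).
\label{six}
\end{align}
The cubic result printed in Ref.~\cite{jj} is
$-9000\ep^2+(20574+4536\zeta_3)\ep^3$.

The difference of $36\ep^3$ is accounted for by one symmetry factor. Consider the
three-loop diagram in which $T_Q$ is joined to alternate corners of a hexagon,
with external legs at the other three corners. This is the topology labelled $t$
in Ref.~\cite{jj}: moving $T_Q$ to its other vertices reproduces the weights
$g^5h$ and $2g^6+g^4h^2$ listed there. The diagram has a symmetry group of order
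six. It admits two routings of the $\phi$ lines, since on reaching the hexagon they
may all turn left or all turn right. Its weight in $a_t^{(3)}$ is therefore
$\frac13g^6$, where Ref.~\cite{jj} has $\frac16g^6$. With the pole coefficient
$c_t=-\frac13$ given there, the change in $\Delta_Q$ is
\be
-\tfrac16Q(Q-1)(Q-2)g_*^6=-36\,Q(Q-1)(Q-2)\frac{\ep^3}{N^3}+\ldots
\ee
This leaves the $1/N$ and $1/N^2$ comparisons untouched and turns $20574$ into
$20538$. The two models then agree.

The $\ep^4$ and $\ep^5$ terms of Eq.~\eqref{six} overlap with
Refs.~\cite{hjl4,hjl5}, but we have not carried out that comparison. The $\ep^6$
term lies beyond those calculations. Assuming the equivalence of the models, it is
a six-loop prediction for the cubic theory.

There are two further checks. In $d=4-\ep$, Eq.~\eqref{main} gives
$C_3=32\ep^2-(96+20\zeta_3)\ep^3+\ldots$. This agrees with the $1/N^3$ part of
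the three-loop coefficient of $Q^3$ \cite{abs4},
\be
-\frac{2\ep^2}{(N+8)^2}+\frac{N^2-64N-456+2(N+8)(N+14)\zeta_3}{(N+8)^4}\ep^3 .
\ee
In $d=2+\ep$, $\Delta_Q$ is through four loops a quadratic polynomial in
$Q(Q+N-2)$ \cite{weg}. The known $1/N$ and $1/N^2$ terms then require
$C_3=-\zeta_3\ep^4+\ldots$. The individual terms of Eq.~\eqref{main} grow like
$\la^{-4}$ as $\la\to0$. Using Eq.~\eqref{rec}, their rational parts cancel
identically and ${\cal D}=-4\zeta_3/\la+\ldots$, which is the required value.

Finally, the poles of Eq.~\eqref{main} at $d=3$ cancel, leaving
\begin{align}
C_3\big|_{d=3}&=\frac{64}{\pi^6}\Bigl[-152+\frac{239}9\pi^2+\frac83\pi^2\ln2
-28\zeta_3-\frac{13}6\pi^4+\frac{10}3\pi^2\beta(2)+80\beta(4)\Bigr]\nn
&\approx-0.474 .
\label{three}
\end{align}
Here $\beta(k)=\sum_{n\ge0}(-1)^n(2n+1)^{-k}$, so that $\beta(2)$ is Catalan's
constant. This is the quantity estimated in Ref.~\cite{ds}; we have not compared
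it with that estimate.

\section{Conclusions}
We have found the $Q^3/N^3$ term of $\Delta_Q$ in the critical $O(N)$ model for
general $d$. It matches perturbation theory near two, four and six dimensions. In
the last case it extends the comparison of the quartic and cubic models, and
corrects a three-loop coefficient. It also gives a six-loop prediction and an exact
three-dimensional value.

Since $C_4$ and $C_1+C_2+C_3+C_4$ are known, the $1/N^3$ term for all $Q$ now
lacks just one function of $d$. That function may be taken to be the crossover
exponent, $Q=2$, at the same order. Its computation requires the two-loop
correction about the saddle point, and remains open.

\appendix
\section{Details of calculations}
We abbreviate
\be
\gamma=\Gamma(\la),\qquad a_0=\la-1,\qquad\varpi=(1-\la)(2\la-1),\qquad
\Lambda(\alpha)=\frac{\Gamma(\la+1-\alpha)}{\Gamma(\alpha)},
\ee
so that $f_1=\gamma^3\Lambda(2\la)/8\la$. Products under $\Tr$ are operator
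products. Products under $\int$, the integral over the cylinder, are pointwise.

\subsection*{Traces and conformal graphs}
A kernel $f$ has eigenvalues
$\int f\,e^{z\tau}C_l^\la(\cos\theta)/C_l^\la(1)$, with $z$ imaginary. The trace
per unit time is $\sum_ln_l\int dz/2\pi i$, where $n_l$ counts the spherical
harmonics. With $u,v=(l\pm z)/2$, the kernels $s^{-\alpha}$ and $e^{-a\tau}G$ have
eigenvalues (see, for example, Ref.~\cite{dis})
\be
E_\alpha=\frac{\la\gamma}2\,
\frac{\Lambda(\alpha)\,\Gamma(u+\frac\alpha2)\Gamma(v+\frac\alpha2)}
{\Gamma(u+\la+1-\frac\alpha2)\Gamma(v+\la+1-\frac\alpha2)},\qquad
P_a=\frac1{(l+\la)^2-(z-a)^2}.
\label{EP}
\ee
We call $a$ the twist. The kernel $F$ has eigenvalue $P_0^2$, so $KF=G$ and
$\pa_\tau F=-\frac12\tau G$. Write $\Pi_0=f_1\rho$. Then Eq.~\eqref{EP} gives
\be
\frac1\rho=\frac{2a_0}{\la}E_2,\qquad
A_\pm\equiv\frac{P_{\pm\la}}{2\rho}=\frac{E_1(z\mp1)}{4\la},\qquad
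E_1E_{2\la-1}=32\la^3\varpi f_1P_{a_0}P_{-a_0}.
\label{rel}
\ee
The operator $A=A_++A_-$ has the kernel $\cos\theta/2\la s$.

At $l=0$ we have $\rho=\Omega(u)/u$, so $\Tr P_0P_{2u}=f_1\Omega(u)/u$. Partial
fractions give
\be
P_aP_bP_{b'}=\frac{P_bP_{b'}}{(a-b)(b'-a)}+\text{cyclic},\qquad
\Tr P_aP_bP_{b'}=\frac{f_1}4\,\frac{\sum_i\Omega(t_i)}{t_1t_2t_3},
\label{PPP}
\ee
where $2t_i=a-b,\ b-b',\ b'-a$. Expanding
$\Tr P_0P_{2u}=\frac14\sum_ln_l(l+\la)^{-1}[(l+\la)^2-u^2]^{-1}$ in $u$ gives the
sums needed for Eq.~\eqref{fs}.

A trace of $k$ twisted power-law kernels equals $(\la\gamma/2)^{k-1}I$, where $I$
is the period of a conformal graph. The graph is a $k$-gon whose vertices are
joined to two poles $0$ and $\infty$, together with an edge $0\infty$. The indices
at every vertex sum to $d$, and the two spokes at a vertex differ by the jump in
twist. The period is the integral, with measure $d^dx/\pi^{d/2}$, over all but
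three vertices, which are fixed at $0$, a unit vector and $\infty$.

We use the following standard properties \cite{sch,kaz}. The period does not depend
on which vertices are fixed. It factorises across a three-vertex cut. A trivalent
vertex may be replaced by a triangle, and a planar graph (with one vertex at
infinity) by its dual. In both cases $\alpha\to\la+1-\alpha$, with a factor
$\Lambda(\alpha)$, for each edge involved. Lastly, if a vertex $i$ has the four
neighbours $p,j_1,j_2,n$ and $\alpha_{ip}=1$, the triangle rule \cite{ct} reads
\be
(\alpha_{in}-1)I=\sum_{j=j_1,j_2}\alpha_{ij}\,[ij]^+[pn]^+
\left([ip]^-[jn]^--[pj]^-[in]^-\right)I ,
\label{tri}
\ee
where $[ij]^\pm$ shifts an index by $\pm1$.

A four-point star with indices $(1,1,\la,\la)$ equals the star $(\la,\la,1,1)$ up
to powers of the external distances \cite{do}. This identity and the
star--triangle relation give the kernels
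\be
E_1^2=4\la^2s^{\la-1}F,\qquad
M=\frac{s^{-1}\,(s^{-1}*s^{1-2\la})}{8\la^3f_1},\qquad
U\equiv\frac M\rho=4\varpi s^{\la-2}F ,
\label{ker}
\ee
where $*$ is convolution. At $l=0$, Eq.~\eqref{PPP} gives
$U=(\Omega'-1)/4\Omega^2$. In particular $M=\frac34\Theta$ at $l=z=0$.

\subsection*{Two-loop integrals}
Let $J(\alpha;a,b)=\Tr E_\alpha P_aP_b=\gamma^2I/16$. Its graph is the complete
graph on five vertices, that is, the two-loop propagator integral. The ratio
$I/\prod_e\Lambda(\alpha_e)^{1/2}$, taken over all ten edges, is invariant under
$S_6\times Z_2$ \cite{bb,bgk}. This group permutes and negates six variables of zero
sum. Up to sign, their triple sums are the numbers $\alpha_e-d/4$.

We need $I$ near two dual points, with indices $(1^6,\la^3,2\la-1)$ (type I) and
$(\la^6,1^3,2-\la)$ (type II). At both, the six variables are proportional to
$(1,1,1,-1,-1,-1)$. The stabiliser of this vector has one linear invariant $y$,
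defined by writing the last index as $2\la-1+y$ or $2-\la-y$. It has one further
quadratic invariant, the sum of the squared shifts. Let $\Sigma_1$ and $\Sigma_\la$
be the sums of the squared shifts of the indices $1$ and $\la$. To second order,
\begin{align}
I_{\rm I}&=\frac{3\gamma}{\varpi}\Lambda(2\la-1+y)\,
e^{y[\psi(\la)+\psi(1)]}\,{\cal K},\qquad
I_{\rm II}=\frac{3{\cal K}}{\gamma^2\varpi},\nn
{\cal K}&=\Theta+k_1y+k_2y^2+\tfrac5{12}r(\Sigma_1+\Sigma_\la)
-\tfrac12\Theta^2\Sigma_\la .
\label{kite}
\end{align}
Here Eq.~\eqref{PPP}, which has $y=\Sigma_\la=0$ and $\Sigma_1=2\sum t_i^2$, fixes
the constant and the coefficient of $\Sigma_1$. The factors $\Lambda^{1/2}$ fix the
last term.

The two-loop integral with four unit lines and central index $\la+y$ is \cite{kot}
\be
-\frac{2\gamma^2\Gamma(-y)\Gamma(1-\la+y)}
{(2\la-1)\Gamma(2\la-1-y)\Gamma(\la+y)}\,{\cal S}_\la(y).
\ee
It is of type I, with $y\to-y$, $\Sigma_1=2y^2$ and $\Sigma_\la=3y^2$. Therefore
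\be
k_1=-S_1-\frac\Theta{a_0},\qquad
k_2+\frac{k_1}{a_0}=S_2+\Theta^2-\frac{25}{12}r .
\label{k12}
\ee
To first order in $y$ this gives
\be
J(2-\la-y;0,0)=\frac{3(\Theta+k_1y)}{16\varpi},\qquad
J(\la+y;0,0)=\tfrac32\la f_1(\Theta-Ly).
\label{J00}
\ee
The second formula says that $\int GF\ln s=\frac34f_1L$. We shall also need
$J(1+\nu;-a_0+2x_1,a_0+2x_2)$. It is of type II, with
\be
y=x_2-x_1,\qquad\Sigma_1=\tfrac32\nu^2+x_1^2+x_2^2+\nu y,\qquad
\Sigma_\la=\Sigma_1+y^2-2\nu y .
\label{Jpm}
\ee

Next we show that $J(1;a_0,a_0)=\Upsilon$. Put $j(a)=J(1;a,a)$, which by
Eq.~\eqref{rel} satisfies $j(a\mp1)=4a_0\Tr E_2P_{\pm\la}P_a^2$. Apply partial
fractions to both traces and eliminate $\Tr E_2P_a^2$. The remaining two-line traces
follow from Eq.~\eqref{EP}, and
\be
(a-\la)^2j(a-1)-(a+\la)^2j(a+1)
=\tfrac14\left[\psi'(\tfrac{\la+a}2)-\psi'(\tfrac{\la-a}2)\right].
\ee
The function $\Gamma(\frac{\la+1+a}2)^2\Gamma(\frac{\la+1-a}2)^2j(a)$ is analytic and
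decays in the strip $|{\rm Re}\,a|\le1$. The last equation gives the difference of
its boundary values. Cauchy's formula with the kernel $\cot\frac\pi2(a-a_0)$ then
yields Eq.~\eqref{Udef}.

The graph of $\Upsilon$ is a pentagon of unit edges with five diagonals of index
$\la$. By cyclic symmetry its first variation is proportional to the total shift of
the unit indices. This total vanishes when $\alpha$ is varied, so
\be
\pa_\alpha J(\alpha;a_0,a_0)\big|_{\alpha=1}=0 .
\label{pent}
\ee

\subsection*{A three-loop integral}
The graph of $\int s^{-1}e^\tau F^2$ is an octahedron on $x,x',z_1,z_2,0,\infty$.
The edges $xz_i$ and $x'z_i$ have index $\la$, the edge $0\infty$ has $2\la-1$, and
$xx'$, $x0$, $x'\infty$, $z_i0$, $z_i\infty$ have index $1$. Shift $xz_i$,
$z_i\infty$, $xx'$, $x'\infty$ by $-\delta,\delta,2\delta,-2\delta$ respectively.
Apply Eq.~\eqref{tri} with $(i,p,n)=(x,0,x')$, and then the star--triangle
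relation. The result is
\be
\frac{\Lambda(\la-\delta)}{\delta^2}
\left[\Lambda(\la-\delta)\Lambda(1+2\delta)I_6
-\Lambda(\la)\Lambda(1+\delta)I_2\right]
\;\to\;\Lambda(2\la)(10r-3\Theta^2),
\ee
where $I_k$ is of type I with $y=0$ and $\Sigma_1=\Sigma_\la=k\delta^2$. With
$z_1,z_2$ as poles, the same graph is that of $\Tr E_1^3E_{2\la-1}$. Its dual, with
$x'$ at infinity, is the graph of $\int s^{\la-2}e^{\la\tau}F^2$. Since
$\int F^2=f_3$, we obtain
\begin{align}
\int AF^2&=f_1\frac{5r-3\Theta^2}{32\la},\qquad
\int UF\cosh\la\tau=\frac{10r-3\Theta^2}{32\la},\nn
o_3&\equiv\frac1{2\la}\Tr E_1^2P_{a_0}P_{-a_0}=\frac{10r-3\Theta^2}{64\varpi}.
\label{oct}
\end{align}

\subsection*{The terms in $\Tr X_1^3$}
At $l=0$ the terms $A_\pm=\pm1/[8(\la\mp u)\Omega(u)]$ have poles at $u=0$, which
cancel in $A$. We write $\Tr_+$ for the trace with the contour to the right of
$u=0$. If $X$ has a pole there and $X(z)+X(-z)$ is regular or has only even poles,
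then
\be
\Tr_+\left[X(z)+X(-z)\right]=2\Tr_+X-2\,{\rm Res}_{u=0}X\big|_{l=0}.
\label{res}
\ee

\paragraph{$\Tr AM^2$.} Eq.~\eqref{ker} gives
\be
2\Tr_+A_+M^2=\Tr_+P_\la UM=\frac{\varpi\gamma^4}{256\la^2f_1}I_Z ,
\label{zig}
\ee
where $Z$ is the zigzag graph on seven vertices. Its edges
$12,23,34,45,56,71,46,72$ have index $1$, the edges $13,35,57,67,16$ have index
$\la$, and the edge $24$ has index $2\la-1$. Shift $35$ and $16$ by $\delta$, and
$13$ and $56$ by $-\delta$. Apply Eq.~\eqref{tri} with $(i,p,n)=(1,2,6)$.

Each of the four terms has a trivalent vertex, and removing it leaves an
octahedron. The two terms containing $[12]^-$ give the same one. Take as poles the
vertex $6$ and the vertex opposite to it. Each ring then contains
$E_1E_{2\la-1}$, and Eq.~\eqref{rel} gives
\begin{align}
2\Tr_+A_+M^2&=\frac{2(2\la-1)^2}{\la}
\left[a_0\pa_\delta(o_1-o_2)+o_1-o_3\right]_{\delta=0},\nn
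o_1&=\Tr E_1P_{-a_0}P_{a_0}P_{a_0+2\delta},\qquad
o_2=\Tr E_{1+\delta}P_{\delta-a_0}P_{\delta+a_0}^2 .
\end{align}
Partial fractions reduce $o_1$ and $o_2$ to two-loop integrals. By
Eqs.~\eqref{kite}, \eqref{Jpm} and \eqref{pent}, at $\delta=0$,
\begin{align}
o_1&=-\frac{\Upsilon}{4a_0^2}
+\frac3{64\varpi}\left[\frac{k_1}{a_0}+\frac\Theta{a_0^2}\right],\nn
a_0\pa_\delta(o_1-o_2)&=\frac{\Upsilon}{4a_0^2}
+\frac3{64\varpi}\left[k_2+\frac{5r}{12}-\Theta^2-\frac\Theta{a_0^2}\right].
\end{align}
Eqs.~\eqref{k12}, \eqref{oct} and \eqref{res} now give Eq.~\eqref{AMM}.

\paragraph{$\Tr A^2M$.} The graph of $\Tr_+A_+^2M$ is that of $o_1$ at $\delta=0$,
and $\Tr_+A_+^2M=\varpi o_1/2\la$. For the mixed term, move the contour in
$\Tr E_{2\delta}X$ across the pole of $E_{2\delta}$ at $u=\delta$. This gives
\be
\Tr E_{2\delta}X=X\big|_{l=0,\,u=\delta}
+64\la^2\delta\,\Tr_+\rho A_+A_-X+\Ocal(\delta^2).
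\label{pinch}
\ee
For $X=U$ the left-hand side is $4\varpi J(2-\la+2\delta;0,0)$. Hence
$\Tr_+A_+A_-M=-3k_1/128\la^2$, and Eq.~\eqref{res} gives Eq.~\eqref{AAM}.

For $X=P_\la$ and $X=A_+$ the left-hand side of Eq.~\eqref{pinch} follows from
Eq.~\eqref{EP}. Together with Eqs.~\eqref{rel} and \eqref{ker}, this gives results
we shall need below:
\be
\Tr_+\frac{A_-P_\la^2}{\rho}=-\Tr_+A_-P_\la^2=\frac\Theta{64\la^3},\qquad
\Tr_+\frac{A_+P_\la^2}{\rho}=\Tr_+A_+P_\la^2=\frac\Upsilon{4\la}.
\label{APP}
\ee

\paragraph{$\Tr A^3$.} The graph of $\Tr_+A_+^3$ is the type II point itself, so
$\Tr_+A_+^3=3\Theta/256\la\varpi$. In the mixed term we separate the poles by a
shift of $z$. Eq.~\eqref{ker} gives
\be
\Tr_+A_+^2A_-(z-2\delta)
=\left[\frac{U|_{u=1-\delta}}{64\la\varpi}
-\frac{A_+^2|_{u=\delta}}{4\la}\right]_{l=0}
\;\to\;\frac{3\Theta}{256\la^2(2\la-1)},
\ee
where we used $\Omega(1-\delta)=\Omega(\delta)(\la-\delta)/(\la-1+\delta)$. The
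residue of $A_+^3+3A_+^2A_-$ is $3\Theta/256\la^3$, and Eq.~\eqref{AAA} follows.

\paragraph{$\Tr M^3$.} This graph contains a correction to the three-$\sigma$
vertex, of the kind studied in Ref.~\cite{gs}. It has a three-vertex cut. One factor
is the graph of $\Tr P_0^3$. The other is an octahedron with indices
$(1,1,1,2\la-1)$ at every vertex, which we replace by its dual. Thus
\begin{align}
\frac{\la\Tr M^3}{6\Theta\varpi^2}&=\Tr E_{2-\la}P_0^2P_{2a_0}\nn
&=\frac{J(2-\la;0,2a_0)-J(2-\la;0,0)}{4a_0^2}
-\frac{\pa_aJ(2-\la;a,2a_0)|_{a=0}}{2a_0}.
\end{align}
The graph of $J(2-\la;0,2a_0)$ contains a triangle of index $\la$. Taking this as
the ring shows that it equals $\varphi(a_0)$, where
\be
\varphi(t)=2\la\Tr P_0^2P_{2t}=\la f_1\frac{\Omega'(t)-1}{2t^2}.
\ee
The graph has a reflection symmetry which exchanges the two new poles. Averaged over
this symmetry, the deformation $a$ becomes $t=a_0-a/4$, so
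$\pa_aJ=-\frac14\varphi'(a_0)$. Since $\Omega(a_0)=a_0/8\la\varpi f_1$, we obtain
Eq.~\eqref{MMM}.

\subsection*{The terms $\Tr X_3$ and $\Tr X_1X_2$}
Write $H=G+\sum_kc^kH_k$. Then $H_1=f_1\cosh\la\tau-F$, $KH_{k+1}=-H_k$ and
$H_2(0)=H_3(0)=0$. From Eq.~\eqref{Pi},
\begin{align}
\Pi_2&=2GH_2+F^2-2f_1F\cosh\la\tau+\frac{f_2}{2\la}+\frac{f_1}{4\la^3},\nn
\Pi_3&=2GH_3-2FH_2+2f_1F_2\cosh\la\tau
-\frac{f_3}{2\la}-\frac{f_2}{4\la^3}-\frac{3f_1}{16\la^5}.
\label{Pi23}
\end{align}
Direct differentiation, using $KF=G$ and $\pa_\tau F=-\frac12\tau G$, gives
\begin{align}
K(G\ln s)&=2\la G+8\la^2AG,\qquad K^2(G\ln s)=-16\la(\la+1)s^{-2}G,\nn
K^2(F\ln s)&=2K(G\ln s)-16\la a_0s^{-2}F .
\end{align}
These hold up to a delta function and, in the second identity, $K$ acting on a delta
function. We integrate the second identity against $H_3$ and the other two against
$H_2$, so the contact terms drop out.

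Moving $K$ onto $H_k$ leaves $\int GF\ln s$, $\int GF_2=f_3$, and integrals against
$e^{m\tau}$. The last are defined by continuation from $m<\la$:
\begin{align}
\int Ge^{m\tau}&=-\frac1c,\qquad
\int Ge^{m\tau}\ln s=\frac{2m}{c^2}+\frac\Theta{4\la}+\Ocal(c),\nn
\int Fe^{m\tau}\ln s&=-\frac{4m}{c^3}+\Ocal(1).
\end{align}
The first two follow from Eq.~\eqref{EP}, and the third from the behaviour of $F$ at
large $\tau$. We find
\begin{align}
\int s^{-2}GH_3&=f_1\frac{3L-5\la r+2\Theta/\la+1/\la^3}{64\la(\la+1)},\qquad
\int s^{-2}FH_2=f_1\frac{3L-2\Theta/\la}{64\la a_0},\nn
\int AGH_2&=f_1\frac{3L-5\la r+2\Theta/\la+1/\la^3}{32\la^2}.
\label{GH}
\end{align}
Also $\int s^{-2}=\la/2a_0$ and
$\int s^{-2}F_2\cosh\la\tau=\Tr_+E_2P_\la^3=\Upsilon/4a_0$. Substituting into
$\Tr X_3=(2a_0/\la f_1)\int s^{-2}\Pi_3$ gives Eq.~\eqref{X3}.

Next, $\Tr X_1X_2=f_1^{-1}\int W\Pi_2$, where $W$ is the kernel of $X_1/\rho$. Since
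$A_\pm/\rho=2P_{\pm\la}^{-1}A_\pm^2$, it follows from Eq.~\eqref{ker} by
differentiation:
\begin{align}
W&=2A+8(1-\la)s^{\la-2}\left(\xi+\la\cosh\tau\cos\theta-\la\right)F,\nn
\xi&=\sinh\tau\cos\theta\,\pa_\tau+\cosh\tau\sin\theta\,\pa_\theta .
\end{align}
The vector field $\xi$ has divergence $d\cosh\tau\cos\theta$. It satisfies
$\xi s=s(1+\cosh\tau\cos\theta)$ and $s^{-2}\xi=-\la\nabla A$. We integrate by parts,
treating the symmetric and antisymmetric parts of $H_2\,\xi F$ separately. The
boundary terms vanish, and
\begin{align}
\int WF^2&=2\int AF^2-\tfrac{16}3\varpi\int s^{\la-2}F^3,\nn
\int WGH_2&=2\la\int AGH_2+2a_0\int AFH_1+\frac{4a_0^2}\la\int s^{-2}FH_2 .
\end{align}
The graph of $\int s^{\la-2}F^3$ factorises into the type I and type II points, and
the integral equals $9\Theta^2f_1/128\la\varpi$. Eqs.~\eqref{oct} and \eqref{APP} give
\be
\int AF\cosh\la\tau=\frac\Upsilon{4\la}-\frac\Theta{64\la^3},\qquad
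\int WF\cosh\la\tau=\frac\Upsilon{2\la}+\frac\Theta{32\la^3}
-\frac{10r-3\Theta^2}{16\la}.
\ee
Finally, $\int W=1/2\la^2-\frac32\Theta$ is the value of $X_1$ at $l=z=0$. Inserting
these results into Eq.~\eqref{Pi23} gives Eq.~\eqref{X12}.

\subsection*{Expansions in even dimensions}
A shift of $d$ by two acts by $\Omega_{\la+1}=(1-u^2/\la^2)\Omega_\la$ and
\begin{align}
{\cal S}_{\la+1}&=\frac{(2\la-y)(2\la-1-y)(\la+y)}{2\la^2(2\la-1)}\,{\cal S}_\la
+\frac{y(y-3\la)}{2\la^2(\la-y)},\nn
(2\la+1)\Upsilon_{\la+1}&=\frac\la2\Upsilon_\la-\frac1{16\la^3}
-\frac{3\Theta_\la}{32\la}.
\label{rec}
\end{align}
In the first relation the cotangents and the denominators $n+y$ cancel, and Gauss's
theorem sums what remains.

For the second, let $\langle f(x',x)\rangle$ be the integral in Eq.~\eqref{Udef} with
the square bracket replaced by $f$, where $x'=\la-x$. The same integral at $\la+1$ is
$\langle x'^2f(x'+1,x)\rangle$. Shifting the contour by one unit gives
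\be
\langle x^2f(x',x+1)-x'^2f(x'+1,x)\rangle=\gamma^2f(\la,1).
\ee
Take $f=1$, $\psi'(x')-\psi'(x)$ and $(x'-x)[\psi'(x')-\psi'(x)]$ in turn, and
eliminate the unwanted moments.

Now let $\la=1+e$. Near the point where all indices are one, the $S_6\times Z_2$
invariant ratio is a power series in $e$ and in the even symmetric polynomials of the
six variables \cite{bb}. Through third order it therefore depends on the indices only
through $\sum(\alpha-d/4)^2$, and Eq.~\eqref{PPP} determines it:
\be
\frac{I}{\prod\Lambda(\alpha)^{1/2}}\simeq
\frac3\varpi\sqrt{\frac{\Lambda(2\la-1)}\gamma}
\left[\Theta+\Bigl(\frac{5r}{12}-\frac{\Theta^2}4\Bigr)
\Bigl(\sum(\alpha-\tfrac d4)^2-\frac92e^2\Bigr)\right].
\ee
This gives $S_1$ and $\Upsilon$ through $e^3$. For $S_2$ we use Eqs.~\eqref{AMM} and
\eqref{zig}, with Kazakov's value $I_Z=\frac{441}8\zeta_7$ at $d=4$ \cite{kaz}. Up to
$\Ocal(e^4)$,
\begin{align}
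S_1&=2\zeta_3-3\zeta_4e+9\zeta_5e^2
-\left(\tfrac{35}2\zeta_6+3\zeta_3^2\right)e^3,\nn
S_2&=5r-\Theta^2-\tfrac{147}8\zeta_7e^3,\nn
16(1+2e)\Upsilon&=6\zeta_3-9\zeta_4e+7\zeta_5e^2
+\left(5\zeta_3^2-\tfrac52\zeta_6\right)e^3 .
\end{align}
Eq.~\eqref{rec} carries these to $\la=e$ and to $\la=2+e$. In the latter case put
$\hat\zeta_3=\zeta_3-\frac32e\zeta_4+\frac52e^3\zeta_6$ and
$\hat\zeta_5=\zeta_5-\frac52e\zeta_6$. Then
\begin{align}
{\cal D}={}&-\frac{125}{12e}-\frac23+\frac{1642}{27}e-\frac{4787}{24}e^2
+\frac{6861259}{15552}e^3\nn
&-\left(\frac{21}2+\frac{116}3e-\frac{487}3e^2+\frac{99961}{216}e^3\right)\hat\zeta_3
-\left(5e+\frac{137}{12}e^2+\frac{4469}{36}e^3\right)\hat\zeta_5\nn
&-\left(103e^2-\frac{1073}{12}e^3\right)\hat\zeta_3^2
+\frac{1223}4e^3\zeta_7+\Ocal(e^4),\nn
\kappa={}&\frac{16e(1+2e)(3+2e)}{1+e}\left[1-2e^3\hat\zeta_3+\Ocal(e^5)\right].
\end{align}
Setting $e=-\ep/2$ gives Eq.~\eqref{six}.

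\subsection*{Three dimensions}
Let $n=2\la-1\to0$. The sum in Eq.~\eqref{Sdef} is $\Ocal(n)$, and the second term
gives
\be
S_1=nS_2+\Ocal(n)=\frac{\pi^2}3\left(\frac1n-2\ln2\right)+\Ocal(n).
\ee
We also have $\Theta=\pi^2/3-7\zeta_3n+\Ocal(n^2)$, $r=2\pi^4/15+\Ocal(n)$,
$R=\Ocal(n)$ and $\Psi=2/n^2+\Ocal(1)$.

To find $\Upsilon$, consider
\be
Y=\int\frac{dx}{2\pi i}\,\Gamma(x+b)\Gamma(x-b)
\Gamma(\tfrac12-x+a)\Gamma(\tfrac12-x-a)\,\pi\cot\pi x .
\ee
Then $16\pi\Upsilon$ is the coefficient of $a^2$ in $Y$ minus that of $b^2$. Close the
contour to the right. The poles of the gamma functions give zero-balanced Gauss series,
whose finite parts are digamma functions. For the poles at $x=k$ we use
\be
\int_0^{\pi/2}dt\,\cos^{2k-1}t\,\cos2at
=\frac{\sqrt\pi\,\Gamma(k)\Gamma(k+\frac12)}{2\Gamma(k+\frac12+a)\Gamma(k+\frac12-a)},
\ee
and sum under the integral with the elementary function
${}_2F_1(1+b,1-b;\frac32;\cos^2t)$. The logarithmic divergences of the two sets of
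poles cancel, leaving
\begin{align}
\frac{\cos^2\pi a}{\pi^2}\,Y={}&2\psi(\tfrac12)
-\frac12\sum_{\pm\pm}\psi(\tfrac12\pm a\pm b)\nn
&-2\int_0^{\pi/2}\frac{dt}{\sin t}
\left[\frac{\cos2at\,\sin b(\pi-2t)}{\sin\pi b}-1\right].
\end{align}
For $k=1,2,3$ the integrals $\int_0^{\pi/2}t^k\,dt/\sin t$ equal $2\beta(2)$,
$2\pi\beta(2)-\frac72\zeta_3$ and $\frac32\pi^2\beta(2)-12\beta(4)$. Hence
$\Upsilon=\frac16\pi^2\beta(2)+4\beta(4)$. With $\kappa=8/\pi^2$, Eq.~\eqref{main}
then gives Eq.~\eqref{three}.

\end{document}
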